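\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\To}{\longrightarrow}

\title{Skew cyclic codes on Drinfeld torsion through interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G09, 11T71, 94B15}
\keywords{Skew cyclic codes, rank-BCH bound, Drinfeld modules, Gabidulin codes}

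\begin{document}

\begin{abstract}
We give a short, self-contained proof of the main results of Micheli and
Papikian on skew cyclic codes attached to the Drinfeld module
$\phi_T=t+\tau^n$, for all of their parameters. One interpolation lemma,
proved by a brief induction, yields the normal basis theorem for the
torsion, the splitting that defines the rank weight, the rank-BCH bound,
and the exact minimum distance. Neither the structure of $\End(\phi)$ nor
Galois descent is needed. The lattice anti-isomorphism follows from
elementary divisors. We also show that every rank-BCH code is equivalent to
a Cartesian power of a generalized Gabidulin code, which answers a question
of the same authors.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The BCH bound says that a nonzero word with many consecutive zeros has large
weight. In the rank metric of Delsarte \cite{Delsarte} and Gabidulin
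\cite{Gabidulin}, its natural setting is the skew cyclic codes of Boucher,
Geiselmann and Ulmer \cite{BGU}, where consecutive zeros are successive
Frobenius conjugates of a normal element. The bound in that setting is due
to Chaussade, Loidreau and Ulmer \cite[Prop.~1]{CLU}. Mart\'inez-Pe\~nas
\cite{MP} described the lattice of these codes by root spaces, and Roos-type
refinements of the bound were obtained by Alfarano, Lobillo and Neri
\cite{ALN} and by Mu\~noz \cite{Munoz}.

Micheli and Papikian \cite{MiP} recently replaced the field containing the
zeros by the torsion of a Drinfeld module. Let $A=\F_q[T]$, and take
distinct monic irreducibles $\fp_0,\fp\in A$ of degrees $r,d$, a root $t$ of
$\fp_0$, and a positive integer $n=ms$ prime to $r$. The $\fp$-torsion $M$ of
\[
\phi_T=t+\tau^n
\]
is a vector space over $\kappa=A/\fp$, on which the Frobenius $\pi=\tau^r$
and the field $L=\F_{q^m}$ act. Inside $E=\End_\kappa(M)$ consider
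\begin{equation}\label{eq:rings}
S=\kappa[\pi],\qquad R_0=\kappa[\pi^m],\qquad R=\Cent_E(R_0).
\end{equation}
The codes are the left ideals of $R$. Write $c=\fp_0\bmod\fp$. The main
theorem of \cite{MiP}, which is stated there in several pieces, has an
algebraic half and a metric half, and we reprove both.

The algebraic half says that \emph{$\pi$ has minimal polynomial $X^n-c$ on
$M$, the module $M$ is free of rank one over $S$ and of rank $m$ over $R_0$,
and multiplication identifies $L\otimes_{\F_q}S$ with $R\cong\Mat_m(R_0)$}
(Propositions~\ref{prop:free} and~\ref{prop:interp}). Moreover, \emph{the
lattice of codes is anti-isomorphic to the lattice of $R_0$-submodules of
$M$} (Theorem~\ref{thm:lattice}). These are
\cite[Props.~2.4, 2.5, 2.7, Thm.~4.2, Cor.~4.3]{MiP}.

For the metric half, the weight of $f\in R$ is its rank as a tensor in
$L\otimes_{\F_q}S$. Let $\alpha$ generate $M$ over $S$. Then \emph{a nonzero
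$f$ that kills $\alpha,\pi\alpha,\dots,\pi^{\delta-2}\alpha$ has weight at
least $\delta$} (Theorem~\ref{thm:bch}). For $1\leq\delta\leq m$, \emph{the
code defined by these zeros has $\F_q$-dimension $nd(m-\delta+1)$ and
minimum distance exactly $\delta$, so it is a maximum rank distance (MRD)
code} (Theorems~\ref{thm:exact} and~\ref{thm:mrd}). These are
\cite[Thms.~5.6, 5.9, 6.2]{MiP}. As in \cite{MiP}, there is no condition on
$\gcd(m,d)$, and the characteristic may divide $n$.

The proof in \cite{MiP} is the only earlier one that we know in this
generality. The present paper differs from it in the following ways.
\begin{enumerate}
\item Apart from the lattice theorem, everything is deduced from
Lemma~\ref{lem:key}, which concerns an $\F_q$-independent family in
$\F_{q^n}$. A basis of $\F_{q^n}$ gives the minimal polynomial. A basis of
$L$ gives the splitting of $R$. A basis of the support of a word gives the
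rank-BCH bound. Any $\delta$ independent elements of $L$ give a codeword of
weight $\delta$.
\item Nothing from the theory of Drinfeld modules is used beyond the
definitions, and no result of coding theory is used. Besides basic linear
algebra and finite fields, the only tool is the elementary divisor theorem
over $\kappa[X]$, together with its standard consequence that an operator
whose minimal polynomial has full degree has a cyclic vector.
\item The formula behind the bound also shows that the rank-BCH codes are
equivalent to Cartesian powers of generalized Gabidulin codes
(Proposition~\ref{prop:product}). This settles the question in
\cite[Rem.~6.5]{MiP}, and is not needed for the other results.
\end{enumerate}
Lemma~\ref{lem:key} is a vector-valued form of the classical nonsingularity
of Moore matrices, and its proof is the familiar induction for Wronskians
and Casoratians. Our contribution is the way it is applied.
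Section~\ref{s:comparison} explains this and gives further credits.

\section{The torsion of $\phi_T=t+\tau^n$}\label{s:torsion}

We keep the notation of the introduction. Here $\tau$ is the map
$x\mapsto x^q$, we abbreviate $x^{q^i}$ to $x^{[i]}$, and
$\overline\F_q\{\tau\}$ is the ring of polynomials in $\tau$ with
$\tau b=b^q\tau$. For $a\in A$ put $\phi_a=a(t+\tau^n)$, and let
\[
M=\{v\in\overline\F_q:\ \phi_\fp(v)=0\}.
\]
The class of $a$ in $\kappa$ acts on $M$ as $\phi_a$. The polynomial
$\phi_\fp(x)$ has degree $q^{nd}$ and derivative $\fp(t)\neq0$. Hence
$\dim_{\F_q}M=nd$ and $\dim_\kappa M=n$.

The map $\pi=\tau^r$ commutes with $\phi_T$, because $t\in\F_{q^r}$. So does
multiplication by any $b\in\F_{q^n}$. These maps therefore preserve $M$ and
are $\kappa$-linear on it, and we use the same letters for their
restrictions to $M$. Note that $\pi$ is injective and $\pi b=b^{[r]}\pi$.

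\begin{lem}\label{lem:frob}
We have $\phi_{\fp_0}=\tau^{nr}$. Thus $\pi^n=c$ on $M$.
\end{lem}

\begin{proof}
As a polynomial in $\tau^n$, the element $\phi_{\fp_0}$ is monic of degree
$r$, with constant term $\fp_0(t)=0$. Let $a\tau^{nh}$ be its lowest nonzero
term, so $1\leq h\leq r$. The coefficients of $\tau^{nh}$ in
$\phi_T\phi_{\fp_0}=\phi_{\fp_0}\phi_T$ give $ta=at^{[nh]}$. Since $t$ has
degree $r$ over $\F_q$, this forces $r\mid nh$, and so $h=r$.
\end{proof}

\begin{lem}[Interpolation]\label{lem:key}
Let $b_1,\dots,b_w\in\F_{q^n}$ be linearly independent over $\F_q$. For any
$y_0,\dots,y_{w-1}\in M$ there are unique $v_1,\dots,v_w\in M$ such that
\begin{equation}\label{eq:key}
y_i=\sum_{k=1}^w b_k\,\pi^i(v_k),\qquad 0\leq i<w.
\end{equation}
\end{lem}

\begin{proof}
The map $(v_k)\mapsto(y_i)$ is an endomorphism of the finite group $M^w$, so
it is enough to show that its kernel is zero. We use induction on $w$, the
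case $w=0$ being trivial. Suppose that all $y_i$ vanish. After dividing by
$b_1$, we may assume that $b_1=1$. Then
\[
0=y_{i+1}-\pi(y_i)=\sum_{k=2}^w\bigl(b_k-b_k^{[r]}\bigr)\,\pi^i(\pi v_k),
\qquad 0\leq i<w-1.
\]
The $\F_q$-linear map $b\mapsto b-b^{[r]}$ on $\F_{q^n}$ has kernel
$\F_{q^n}\cap\F_{q^r}=\F_q=\F_qb_1$, so the $w-1$ new coefficients are
independent over $\F_q$. By induction $\pi v_k=0$, and hence $v_k=0$, for
$k\geq2$. Finally, $v_1=y_0=0$.
\end{proof}

Let $S$, $R_0$ and $R$ be the rings \eqref{eq:rings}. Following \cite{MiP},
we call $\alpha\in M$ \emph{$S$-normal} if
$\alpha,\pi\alpha,\dots,\pi^{n-1}\alpha$ is a $\kappa$-basis of $M$.

\begin{prop}\label{prop:free}
The following hold.
\begin{enumerate}
\item The minimal polynomial of $\pi$ on $M$ over $\kappa$ is $X^n-c$, and
$S$-normal elements exist.
\item If $\alpha$ is $S$-normal, then $M$ is free over $S$ with basis
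$\alpha$, and free over $R_0\cong\kappa[u]/(u^s-c)$ with basis
$\alpha,\pi\alpha,\dots,\pi^{m-1}\alpha$.
\item $R=\End_{R_0}(M)\cong\Mat_m(R_0)$ and $\Cent_E(R)=R_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $\sum_{i<n}a_i\pi^i=0$ with $a_i\in\kappa$. Write an
arbitrary $(y_i)\in M^n$ in the form \eqref{eq:key}, using an $\F_q$-basis
$b_1,\dots,b_n$ of $\F_{q^n}$. The $b_k$ commute with $\kappa$, so
\[
\sum_{i<n}a_iy_i=\sum_{k=1}^nb_k\Bigl(\sum_{i<n}a_i\pi^i\Bigr)(v_k)=0 .
\]
As the $y_i$ are arbitrary, all $a_i$ vanish. By Lemma~\ref{lem:frob} the
minimal polynomial is $X^n-c$. Its degree is $\dim_\kappa M$, so $\pi$ has a
cyclic vector.

(2) By (1), the ring $S$ has $\kappa$-basis $(\pi^i)_{i<n}$, and $\pi^m$ has
minimal polynomial $u^s-c$, so $R_0$ has $\kappa$-basis $(\pi^{mj})_{j<s}$.
Both freeness claims now say that the vectors $\pi^{mj+i}\alpha$, for
$0\leq j<s$ and $0\leq i<m$, form a $\kappa$-basis of $M$. This is
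$S$-normality.

(3) The first claim follows from $\kappa\subseteq R_0$ and (2). An operator
commuting with $R$ commutes with $R_0\subseteq R$, so it lies in $R$. Hence
$\Cent_E(R)$ is the center $R_0$ of $R$.
\end{proof}

From now on $\alpha$ denotes an arbitrary $S$-normal element. For
$0\leq w\leq m$ define
\[
\ev_w\colon R\To M^w,\qquad
f\longmapsto\bigl(f(\alpha),f(\pi\alpha),\dots,f(\pi^{w-1}\alpha)\bigr).
\]
The map $\ev_m$ records the values of $f$ on an $R_0$-basis of $M$, so it is
bijective. The ring $R$ contains $S$. It also contains $L$, since
$b^{[rm]}=b$ for $b\in L$. For $f=\sum_kb_kt_k$ with $b_k\in L$ and
$t_k\in S$, the commutativity of $S$ gives
\begin{equation}\label{eq:eval}
f(\pi^i\alpha)=\sum_kb_k\,\pi^i(t_k\alpha).
\end{equation}

\begin{prop}\label{prop:interp}
For every $\F_q$-subspace $V\subseteq L$ of dimension $w$, the composite
\[
V\otimes_{\F_q}S\xrightarrow{\ \mathrm{mult}\ }R\xrightarrow{\ \ev_w\ }M^w
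\]
is bijective. In particular, multiplication is a bijection from
$L\otimes_{\F_q}S$ onto $R$.
\end{prop}

\begin{proof}
Fix a basis $b_1,\dots,b_w$ of $V$. By Proposition~\ref{prop:free}(2), the
tensors $\sum_kb_k\otimes t_k$ correspond bijectively to the tuples
$(v_k)=(t_k\alpha)\in M^w$. By \eqref{eq:eval}, the composite then becomes
the bijection of Lemma~\ref{lem:key}. For the last claim, take $V=L$ and
recall that $\ev_m$ is bijective.
\end{proof}

\section{Codes and root spaces}\label{s:roots}

\begin{defn}
A \emph{code} is a left ideal $C$ of $R$, and a \emph{root space} is an
$R_0$-submodule $W$ of $M$. They give rise to a root space and a code,
respectively:
\[
Z(C)=\bigcap_{f\in C}\ker f,\qquad \Ann(W)=\{f\in R:\ f(W)=0\}.
\]
\end{defn}

\begin{thm}\label{thm:lattice}
The maps $Z$ and $\Ann$ are mutually inverse lattice anti-isomorphisms.
Every code is principal, and every root space $W$ satisfies
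\[
\dim_\kappa\Ann(W)=m\,(n-\dim_\kappa W).
\]
\end{thm}

\begin{proof}
Put $P=u^s-c$. If $P=hh^*$ in $\kappa[u]$, then the kernel of $h$ on
$R_0=\kappa[u]/(P)$ is $h^*R_0$, which has $\kappa$-dimension $\deg h$.

Let $W$ be a root space. Its preimage under $\kappa[u]^m\to R_0^m\cong M$
contains $P\kappa[u]^m$. The elementary divisor theorem, applied to this
preimage, gives an $R_0$-basis $e_1,\dots,e_m$ of $M$ and factorizations
$P=h_jh_j^*$ with $W=\bigoplus_jh_jR_0e_j$. Define $g\in R$ by
$g(e_j)=h_j^*e_j$. Then $\ker g=W$, and for $f\in R$,
\[
f\in\Ann(W)\iff f(e_j)\in h_j^*M\ \text{ for all }j\iff f\in Rg .
\]
Hence $\Ann(W)=Rg$ has dimension $m\sum_j\deg h_j=m(n-\dim_\kappa W)$, and
$Z(\Ann(W))=W$. In particular, $\Ann$ is injective.

To see that $\Ann$ is onto, we count. For a left ideal $C$ of $\Mat_m(R_0)$,
the first rows of its elements form a submodule $U\subseteq R_0^m$. Left
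multiplication by matrix units moves and deletes rows, so $C$ is the set of
matrices with all rows in $U$. Thus there are at most as many codes as
submodules of $R_0^m\cong M$. Both sets are finite, so $\Ann$ is bijective
with inverse $Z$. Both maps reverse inclusions, and therefore exchange sums
and intersections.
\end{proof}

\section{The rank-BCH bound and the true distance}\label{s:bounds}

Choose an $\F_q$-basis $s_1,\dots,s_{nd}$ of $S$. By
Proposition~\ref{prop:interp} it is a basis of $R$ as a left $L$-space. The
\emph{support} $V(f)\subseteq L$ of $f\in R$ is the $\F_q$-span of the
coordinates of $f$. Another choice of basis multiplies the coordinate vector
by a matrix in $\GL_{nd}(\F_q)$, and so gives the same support. As in
\cite[\S5.1]{MiP}, put
\[
\wt(f)=\dim_{\F_q}V(f),\qquad d_R(C)=\min_{0\neq f\in C}\wt(f).
\]
The image of $V\otimes_{\F_q}S$ in $R$ consists of the $f$ with
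$V(f)\subseteq V$. So Proposition~\ref{prop:interp} says that, for every
$\F_q$-subspace $V\subseteq L$ of dimension $w$,
\begin{equation}\label{eq:support}
\ev_w\colon\{f\in R:\ V(f)\subseteq V\}\To M^w\quad\text{is bijective.}
\end{equation}

\begin{thm}\label{thm:bch}
If $0\neq f\in R$ kills $\pi^i\alpha=\alpha^{[ri]}$ for
$0\leq i\leq\delta-2$, then $\wt(f)\geq\delta$.
\end{thm}

\begin{proof}
By \eqref{eq:support} with $V=V(f)$, we have $f(\pi^i\alpha)\neq0$ for some
$0\leq i<\wt(f)$. By hypothesis this $i$ is at least $\delta-1$.
\end{proof}

\begin{defn}
For $1\leq\delta\leq m$, the \emph{rank-BCH code of designed distance
$\delta$} is
\[
C_\delta=\Ann\Bigl(\bigoplus_{i=0}^{\delta-2}R_0\,\alpha^{[ri]}\Bigr)
=\ker(\ev_{\delta-1}).
\]
\end{defn}

\begin{thm}\label{thm:exact}
For $1\leq\delta\leq m$ we have
\[
\dim_{\F_q}C_\delta=nd\,(m-\delta+1),\qquad d_R(C_\delta)=\delta .
\]
\end{thm}

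\begin{proof}
The $\F_q$-linear bijection $\ev_m$ carries $C_\delta$ onto
$\{0\}^{\delta-1}\times M^{m-\delta+1}$, which gives the dimension.
Theorem~\ref{thm:bch} gives $d_R(C_\delta)\geq\delta$. Now take any
$V\subseteq L$ of dimension $\delta$. By \eqref{eq:support}, some $f$ with
$V(f)\subseteq V$ has $\ev_\delta(f)=(0,\dots,0,\alpha)$. This is a nonzero
word of $C_\delta$ of weight at most $\delta$.
\end{proof}

\section{Matrix realization and Gabidulin codes}\label{s:matrix}

Let $\lambda_1,\dots,\lambda_m$ be an $\F_q$-basis of $L$. Writing the $nd$
coordinates of $f\in R$ as columns in this basis gives a matrix
$A_f\in\Mat_{m\times nd}(\F_q)$. For $a\leq b$, a subspace of
$\Mat_{a\times b}(\F_q)$ with minimum nonzero rank $\delta$ is by definition
\emph{MRD} if it has dimension $b(a-\delta+1)$.

\begin{thm}\label{thm:mrd}
For $1\leq\delta\leq m$, the matrices $A_f$ with $f\in C_\delta$ form an
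$\F_{q^m}$-linear MRD code of minimum distance $\delta$.
\end{thm}

\begin{proof}
The map $f\mapsto A_f$ is an $\F_q$-linear bijection. The column space of
$A_f$ corresponds to $V(f)$, so $\rank A_f=\wt(f)$. Since $m\leq nd$,
Theorem~\ref{thm:exact} gives the MRD property. The left ideal $C_\delta$ is
stable under $L$, which acts by scalar multiplication on the coordinates.
\end{proof}

This completes the proof of the main theorem. To identify the codes, recall
that for $\gcd(m,r)=1$ the code
\[
G_\delta=\Bigl\{(b_1,\dots,b_m)\in L^m:\
\sum_{k=1}^mb_k\lambda_k^{[ri]}=0\ \text{ for }0\leq i\leq\delta-2\Bigr\}
\]
is a \emph{generalized Gabidulin code}; see \cite{KG} or \cite[\S2.2]{MP}.

\begin{prop}\label{prop:product}
There is an $\F_q$-basis of $S$ in which the coordinate vectors of the words
of $C_\delta$ form the Cartesian power $G_\delta^{\,sd}\subseteq L^{nd}$.
Hence, in any basis, $C_\delta$ is equivalent to $G_\delta^{\,sd}$ under
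right multiplication by a matrix in $\GL_{nd}(\F_q)$.
\end{prop}

\begin{proof}
Let $\mu_1,\dots,\mu_{sd}$ be an $L$-basis of $M$, and define $s_{jk}\in S$
by $s_{jk}(\alpha)=\lambda_k\mu_j$. By Proposition~\ref{prop:free}(2), the
$s_{jk}$ form an $\F_q$-basis of $S$. For $f=\sum_{j,k}b_{jk}s_{jk}$ with
$b_{jk}\in L$, formula \eqref{eq:eval} reads
\[
f(\pi^i\alpha)=\sum_{j=1}^{sd}
\Bigl(\sum_{k=1}^mb_{jk}\lambda_k^{[ri]}\Bigr)\pi^i(\mu_j).
\]
Since $\pi^i$ is a semilinear bijection of the $L$-space $M$, the
$\pi^i(\mu_j)$ again form an $L$-basis. So $f\in C_\delta$ if and only if
$(b_{j1},\dots,b_{jm})\in G_\delta$ for every $j$.
\end{proof}

\section{Comparison with \cite{MiP}}\label{s:comparison}

The proof of the rank-BCH bound in \cite{MiP} also passes through
\eqref{eq:eval}, and we took that step from there. It leads to equations
$\sum_kb_kv_k^{[ri]}=0$ in which both families $(b_k)$ and $(v_k)$ are
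independent over $\F_q$. In \cite{MiP} the $b_k$ are the unknowns. The
matrix $(v_k^{[ri]})$ can be singular, because $\tau^r$ fixes all of
$\F_{q^r}\subseteq\overline\F_q$. Its kernel is therefore computed over
$\F_{q^r}$ by Moore's theorem, and Galois descent is then used to reach
$\F_q$ \cite[Lems.~5.2, 5.3, Thm.~5.4]{MiP}. We take the $v_k$ as the
unknowns. The coefficients then lie in $\F_{q^n}$, where $\tau^r$ fixes only
$\F_q$, and the difficulty does not arise.

Read in this direction, the system is uniquely solvable for all $(y_i)$,
which accounts for the other savings. In \cite{MiP}, the minimal polynomial
and the splitting of $R$ depend on an explicit $A$-basis of $\End(\phi)$ and
on the injectivity of $\End(\phi)/\fp\End(\phi)\to E$, both quoted from
earlier work. The exact distance depends on Gorenstein duality and a
Singleton bound. Here Lemma~\ref{lem:key} replaces all four inputs, and
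Sections~\ref{s:bounds} and~\ref{s:matrix} do not use
Theorem~\ref{thm:lattice}. We have not revisited the complementary results
of \cite{MiP} on twisted polynomial presentations and generator polynomials,
the shift symmetry, prescribed parameters, and the relation to \cite{MP}.
The main theorem does not depend on them.

Several of our ingredients are known. Applying $\pi^{-i}$ to the $i$-th
equation of \eqref{eq:key} gives a linear system whose matrix is a Moore
matrix for a generator of the Galois group of $\F_{q^n}/\F_q$. For the
nonsingularity of such matrices see \cite[Cor.~4.13]{LL} and
\cite[Lem.~2]{KG}, and for a proof by induction see \cite{GXY}. The same
fact underlies the bounds of \cite{ALN,Munoz}. Lemma~\ref{lem:frob} is the
classical congruence for the Carlitz module over $\F_{q^n}$, and
Proposition~\ref{prop:free} follows the plan of the usual proof of the
normal basis theorem for finite fields. Theorem~\ref{thm:lattice} is an
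instance of annihilator duality for Frobenius algebras \cite[\S16]{Lam},
which is how \cite{MiP} proves it; the standard description of left ideals
by rows is used there too. Finally, Cartesian powers of generalized
Gabidulin codes are a known family of MRD codes (see \cite{GY}). The closest
precedent for Proposition~\ref{prop:product} is Mu\~noz's rank equivalence
between subfield subcodes and interleaved codes over cyclic field extensions
\cite{Munoz}.

\end{document}
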